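\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title{An exact stability criterion for nonautonomous linear systems with infinite delay and delayed diagonal feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonautonomous linear systems with delayed negative feedback on the diagonal and couplings with arbitrary, possibly infinite, delays. After a change of time in each equation, the coefficients and the bounds on the distributions of the diagonal delays range over a given compact set. For any such set, we prove that all these systems are asymptotically stable if and only if the first maxima of $n$ scalar test solutions satisfy a diagonal dominance condition. Exponential stability follows in uniform fading memory spaces, with no additional exponential moment of the kernels. For fixed diagonal kernels the criterion is an M-matrix condition with optimal constants. This improves results of Faria and of So, Tang and Zou.
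\end{abstract}

\section{Introduction}

This paper concerns the stability of the system of delay differential equations
\begin{equation}\label{sys}
x_i'(t)=b_i(t)x_i(t)-\int_{[0,\infty)}x_i(t-\theta)\,\mu_i(t,d\theta)+\sum_{j=1}^nL_{ij}(t)x_{j,t},\qquad t\ge0,\ i=1,\dots,n.
\end{equation}
Here $x_{j,t}(s)=x_j(t+s)$ for $s\le0$, the coefficient $b_i(t)$ has any sign, the nonnegative measure $\mu_i(t,\cdot)$ describes a delayed negative feedback, and the $L_{ij}(t)$ are linear functionals of the whole past. We ask how large the couplings $L_{ij}$ may be, given the delays in the feedback.

For scalar equations without couplings, several sharp results are known. The best delay constant for one term is $3/2$ \cite{My,SB}. For several terms, Krisztin \cite{Kr} found the constants $3/2$ and $1$ for constant and variable coefficients, respectively. For constant coefficients, Malygina and Chudinov \cite{MC} showed that stability under all variable delays below given bounds is decided by one solution of an autonomous equation. See \cite{BBD} for a recent survey.

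For autonomous systems without diagonal delays, Hofbauer and So \cite{HS} characterized stability for all off-diagonal delays. With variable diagonal delays, the known criteria are sufficient conditions; see e.g.\ \cite{BB26,BDSS,F,STZ04}. Faria \cite[Theorem 4.1]{F} treated infinite delays and unbounded coefficients. She proved exponential stability when the feedback dominates the couplings plus a penalty proportional to the diagonal delays, assuming a uniform exponential moment of the kernels. Suppose, for instance, that the feedback is $-d_i(t)x_i(t-\tau_i(t))$ with $\int_{t-\tau_i(t)}^td_i\le\rho$. For a scalar equation with constant coefficients, her condition admits couplings of relative size less than $(1-\rho)/(1+\rho)$. For systems with discrete delays, So, Tang and Zou \cite{STZ04}, continuing \cite{STZ02}, obtained the larger factors
\begin{equation}\label{stz}
\frac{2-\rho^2}{2+\rho^2}\quad(\rho<1),\qquad\frac{3-2\rho}{1+2\rho}\quad(1\le\rho<3/2).
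\end{equation}

Our purpose is to replace such conditions by a necessary and sufficient one. We prescribe an arbitrary compact set $\cP$ of values for the coefficients and for the bounds on the diagonal delay distributions, and allow any time dependence within $\cP$. Theorems \ref{suf} and \ref{nec} determine exactly when all the resulting systems are asymptotically stable. In the situation above, the optimal factor turns out to be $(1-\omega)/(1+\omega)$, where $\omega$ is the overshoot of the solution of $X'(t)=-X(t-\rho)$ with history $1$. It is strictly larger than \eqref{stz} for $0<\rho<1$ and equals it for $1\le\rho<3/2$. The same formula holds for every diagonal kernel.

Some of the ideas have earlier sources. The use of a test solution with constant history, and the construction of periodic solutions by resetting the delay, come from the scalar theory \cite{My,MC}. The Knaster--Kuratowski--Mazurkiewicz lemma was used to select weights for interconnected systems by Dashkovskiy, R\"uffer and Wirth \cite{DRW}. Here the test equation is forced and nonlinear, since it maximizes over $\cP$, and the main step is to compare the speeds at which a solution and the test solution cross the same level.

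Section 2 fixes the setting. Section 3 proves the criterion and its necessity. Section 4 derives explicit conditions and compares them with earlier ones, and Section 5 gives examples.

\section{Phase space and notation}

Write $\R^+=[0,\infty)$ and use the maximum norm in $\R^n$. Inequalities between vectors hold componentwise. As in \cite{F}, let $g:(-\infty,0]\to[1,\infty)$ be continuous and nonincreasing, with $g(0)=1$, $g(-\infty)=\infty$, and $g(s+u)/g(s)\to1$ uniformly in $s$ as $u\to0^-$. The phase space $C_g^0$ consists of the continuous functions $\phi$ on $(-\infty,0]$ with $\phi(s)/g(s)\to0$ as $s\to-\infty$. Its norm is $\|\phi\|_g=\sup_{s\le0}|\phi(s)|/g(s)$.

We always suppose that $b_i(t)$ and $\mu_i(t,\R^+)$ are locally integrable, and that $\mu_i(t,E)$ and $L_{ij}(t)\psi$ are measurable in $t$ for each Borel set $E$ and each $\psi$. The assumption on the memory is the following.
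\begin{itemize}
\item[(A1)] There are locally integrable $a_{ij}\ge0$ and a nondecreasing $h:\R^+\to\R$, with $h(t)\le t$ and $h(t)\to\infty$, such that $\mu_i(t,\cdot)$ is supported in $[0,t-h(t)]$ and
\[
|L_{ij}(t)y_t|\le a_{ij}(t)N_t(y),\qquad\text{where}\quad N_t(y):=\max\Big\{\|y_t\|_g,\ \max_{[h(t),t]}|y|\Big\}.
\]
\end{itemize}
The setting of \cite{F} corresponds to $h(t)=t-r$ and $a_{ij}(t)=\|L_{ij}(t)\|$. Terms such as $x_j(t/2)$ are also allowed. Since $N_t(y)\le g(h(t)-t)\|y_t\|_g$, each initial condition $x_\sigma=\phi\in C_g^0$, $\sigma\ge0$, determines a unique global solution in the Carath\'eodory sense \cite{HMN}.

\begin{defn}
System \eqref{sys} is \emph{asymptotically stable} if all solutions tend to zero and, for each $\sigma\ge0$, there is $K_\sigma$ with $\|x_t\|_g\le K_\sigma\|x_\sigma\|_g$ for $t\ge\sigma$. It is \emph{exponentially stable} if there are $K,\gamma>0$ with $\|x_t\|_g\le Ke^{-\gamma(t-\sigma)}\|x_\sigma\|_g$ for $t\ge\sigma\ge0$.
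\end{defn}

Exponential stability is possible only if the memory fades uniformly, that is,
\begin{equation}\label{uf}
\lim_{t\to\infty}\ \sup_{s\le0}\frac{g(s)}{g(s-t)}=0.
\end{equation}
Indeed, if $\|\phi\|_g=1$ and $|\phi(s)|=g(s)$, then $\|x_{\sigma+t}\|_g\ge g(s)/g(s-t)$. The weights $e^{-\gamma s}$, $\gamma>0$, satisfy \eqref{uf}.

We now describe the classes of systems to be studied. A \emph{row} is a triple $p=(\beta,\nu,\alpha)$, where $\beta\in\R$, $\nu$ is a finite nonnegative Borel measure on $\R^+$, and $\alpha\in[0,\infty)^n$. Put $d(p)=\nu(\R^+)-\beta$. Measures carry the metrizable topology of convergence against bounded continuous functions. A \emph{parameter set} is a nonempty set $\cP$ of $n$-tuples of rows such that, for some $B,d_0>0$, all rows in its projections $\cP_1,\dots,\cP_n$ satisfy
\[
|\beta|+\nu(\R^+)+\sum_j\alpha_j\le B,\qquad d(p)\ge d_0.
\]
The link between \eqref{sys} and $\cP$ is as follows.
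\begin{itemize}
\item[(A2)] There are locally integrable $c_i\ge0$, with $C_i(t):=\int_0^{\max(t,0)}c_i\to\infty$, such that for a.e.\ $t\ge0$ some $(p_1,\dots,p_n)\in\cP$ has the following property. For each $i$, with $p_i=(\beta,\nu,\alpha)$ and $\Delta_i(t,\theta):=C_i(t)-C_i(t-\theta)$,
\begin{equation}\label{dom}
\begin{gathered}
b_i(t)=c_i(t)\beta,\qquad\mu_i(t,\R^+)=c_i(t)\nu(\R^+),\qquad a_{ij}(t)\le c_i(t)\alpha_j\quad(1\le j\le n),\\
\mu_i\big(t,\{\theta:\Delta_i(t,\theta)>s\}\big)\le c_i(t)\,\nu((s,\infty))\quad(s\ge0).
\end{gathered}
\end{equation}
\end{itemize}
For $c_i\equiv1$, this says that the coefficients switch freely in $\cP$, and that the diagonal delays may be shortened and the couplings weakened. The factors $c_i$ give each equation its own time scale, so the coefficients of \eqref{sys} may be unbounded or may vanish. If (A2) holds only for $t\ge T$, our results apply with $T$ as initial time. For compact $\cP$, the requirement $d(p)\ge d_0$ loses nothing: the class contains uncoupled systems with $x_i'=-d(p)x_i$, so $d(p)>0$ is necessary for asymptotic stability.

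For a bounded continuous $\psi:(-\infty,0]\to\R$ and $v\ge0$, set
\[
G_p(\psi,v)=\beta\psi(0)-\int\psi(-\theta)\,\nu(d\theta)+\alpha\cdot v,\qquad F_i(\psi,v)=\sup_{p\in\cP_i}G_p(\psi,v).
\]
These maps are $B$-Lipschitz for the supremum norm. Thus, for $v_i>0$, the \emph{test problem}
\begin{equation}\label{test}
Y'(t)=F_i(Y_t,v)\quad(t\ge0),\qquad Y(t)=-v_i\quad(t\le0)
\end{equation}
has a unique solution. It is $C^1$ on $\R^+$, and $Y'(0)\ge d_0v_i>0$. Let $T^*\in(0,\infty]$ be the first zero of $Y'$, and define the \emph{first maximum}
\[
\Gamma_i(v)=\sup_{0\le t<T^*}Y(t).
\]
Our stability condition is:
\begin{itemize}
\item[(S)] There is a vector $v>0$ such that $\Gamma_i(v)<v_i$ for $i=1,\dots,n$.
\end{itemize}

\section{Linear systems with delayed diagonal feedback}

We begin with two lemmas about a single equation. In both, $i$ and a vector $v\ge0$ with $v_i>0$ are fixed.

\begin{defn}
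A \emph{barrier} is a function $Z:(-\infty,S]\to\R$, $S>0$, equal to $-v_i$ on $(-\infty,0]$ and $C^1$ on $[0,S]$, such that $Z(S)<v_i$ and, for some $\ep>0$,
\begin{equation}\label{bar}
Z'(s)>\max\{0,\,F_i(Z_s,v)+\ep\}\quad(0\le s\le S),\qquad F_i(Z_S,v)+\ep<0.
\end{equation}
\end{defn}

A barrier satisfies $Z(S)>0$, because $0>G_p(Z_S,v)\ge-d(p)Z(S)$.

\begin{lem}\label{comp}
Let $Z$ be a barrier, let $0\le\sigma<t_1$, and suppose that for a.e.\ $t\in[\sigma,t_1]$ the relations \eqref{dom} hold with some $p\in\cP_i$. Let $y:(-\infty,t_1]\to[-v_i,\infty)$ be equal to a nonpositive constant on $(-\infty,\sigma]$ and absolutely continuous on $[\sigma,t_1]$. Put $y^*(t,\theta)=y(t-\theta)$ if $\Delta_i(t,\theta)\le S$, and $y^*(t,\theta)=-v_i$ otherwise. If
\begin{equation}\label{ineq}
y'(t)\le b_i(t)y(t)-\int y^*(t,\theta)\,\mu_i(t,d\theta)+\sum_ja_{ij}(t)v_j+\ep c_i(t)\quad\text{a.e.\ on }[\sigma,t_1],
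\end{equation}
then $y\le Z(S)$. In particular, this holds if \eqref{ineq} is satisfied with $y(t-\theta)$ in place of $y^*(t,\theta)$.
\end{lem}

\begin{proof}
Let $\Theta:[-v_i,Z(S)]\to[0,S]$ be the inverse of $Z|_{[0,S]}$. Let $t^*$ be the largest $t\in[\sigma,t_1]$ such that
\begin{equation}\label{ind}
y\le Z(S)\quad\text{and}\quad\Theta\circ y-C_i\ \text{is nonincreasing}\qquad\text{on }(-\infty,t].
\end{equation}
It exists, since \eqref{ind} holds for $t=\sigma$ and is preserved under increasing limits. Suppose that $t^*<t_1$, and put $s^*=\Theta(y(t^*))$. By \eqref{bar}, we can choose $\eta>0$ so that
\[
\gamma:=F_i(Z_{s^*},v)+\ep+B\eta<Z'(s^*),\qquad\text{and}\quad\gamma<0\ \text{ if }s^*=S.
\]
Take $t>t^*$ so close to $t^*$ that $|y-Z(s^*)|\le\eta$ on $[t^*,t]$. We claim that
\begin{equation}\label{past}
y^*(t,\theta)\ge Z\big(s^*-\Delta_i(t,\theta)\big)-\eta\qquad(\theta\ge0).
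\end{equation}
This is clear if $\Delta_i(t,\theta)>S$, and otherwise it is clear if $t-\theta\ge t^*$. For $u=t-\theta<t^*$, \eqref{ind} gives
\[
\Theta(y(u))\ge s^*-\big(C_i(t^*)-C_i(u)\big)\ge s^*-\Delta_i(t,\theta),
\]
and \eqref{past} follows because $Z$ is nondecreasing.

The function $f(s)=-Z(s^*-s)$ is bounded, continuous and nondecreasing on $\R^+$. By \eqref{dom} and Fubini's theorem, $\int f(\Delta_i(t,\theta))\,\mu_i(t,d\theta)\le c_i(t)\int f\,d\nu$. Therefore \eqref{ineq} and \eqref{past} yield
\[
y'(t)\le c_i(t)\big(G_p(Z_{s^*},v)+\ep+B\eta\big)\le\gamma c_i(t)
\]
a.e.\ in a right neighbourhood of $t^*$. Hence $y\le Z(S)$ in a right neighbourhood of $t^*$: by continuity if $s^*<S$, and because $\gamma<0$ if $s^*=S$. In a smaller one we have $Z'(\Theta(y))>\gamma$, so that
\[
(\Theta\circ y)'=y'/Z'(\Theta(y))\le c_i\quad\text{a.e.}
\]
This contradicts the maximality of $t^*$. The last assertion follows from $y^*(t,\theta)\le y(t-\theta)$.
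\end{proof}

The proof used neither (A1) nor the measurability of $b_i,\mu_i,a_{ij}$ in $t$.

\begin{lem}\label{equiv}
A barrier exists if and only if $\Gamma_i(v)<v_i$. Moreover, the set
\[
U_i=\{v\ge0:\ v_i>0,\ \Gamma_i(v)<v_i\}
\]
is relatively open in $[0,\infty)^n$.
\end{lem}

\begin{proof}
Suppose that $Z$ is a barrier. For each $t$, pick $p\in\cP_i$ with $Y'(t)\le G_p(Y_t,v)+\ep$. Apply Lemma \ref{comp} with these rows as coefficients, $c_i\equiv1$, $y=Y$, $\sigma=0$ and any $t_1<T^*$. This gives $\Gamma_i(v)\le Z(S)<v_i$.

Conversely, let $\Gamma_i(v)<v_i$. Choose $\lambda\in(0,d_0v_i/2)$ with $\Gamma_i(v)+8\lambda/d_0<v_i$. Since $Y'(0)>\lambda$ and $Y$ is bounded on $[0,T^*)$, there is a first $T\in(0,T^*)$ with $Y'(T)=\lambda$. For $p\in\cP_i$, put $k_p=\nu([0,T])-\beta$. As $Y$ increases on $[0,T]$,
\[
\lambda\ge G_p(Y_T,v)\ge-k_pY(T)+v_i\,\nu((T,\infty))=d(p)v_i-k_p\big(v_i+Y(T)\big).
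\]
Since $0<v_i+Y(T)<2v_i$, it follows that $k_p\ge d_0/4$.

Define $W=Y$ on $(-\infty,T]$ and $W(T+s)=Y(T)+\lambda s$ for $s\ge0$. The difference $W(T+s-\theta)-W(T-\theta)$ is at least $\lambda s$ if $\theta\le T$, and is nonnegative for all $\theta$. Hence
\[
G_p(W_{T+s},v)\le G_p(W_T,v)-k_p\lambda s\le\lambda(1-d_0s/4).
\]
Put $S=T+8/d_0$. Then $W(S)<v_i$ and $F_i(W_S,v)\le-\lambda$. On $[0,S]$, we have $W'\ge\lambda$, and $f(t):=W'(t)-F_i(W_t,v)$ is continuous and nonnegative.

For $\eta>0$, let $Z$ solve $Z'=F_i(Z_t,v)+f(t)+\eta$ with history $-v_i$. By Gronwall's inequality, $Z\to W$ in $C^1[0,S]$ as $\eta\to0$. For small $\eta$, $Z$ is therefore a barrier, with $\ep=\eta/2$.

Finally, let $Z$ be a barrier for $v$, and let $w\ge0$ be close to $v$. Then $Z$ is a barrier for $(v_i/w_i)w$. By positive homogeneity of $F_i$, $(w_i/v_i)Z$ is a barrier for $w$. Thus $U_i$ is open.
\end{proof}

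We can now prove the first main result.

\begin{thm}\label{suf}
If (A1), (A2) and (S) hold, then \eqref{sys} is asymptotically stable. It is exponentially stable if, in addition, $g$ satisfies \eqref{uf}, $t-h(t)$ is bounded, and $\inf_{t\ge0}\int_t^{t+T}c_i>0$ for some $T>0$ and all $i$.
\end{thm}

\begin{proof}
Fix $v$ as in (S). By Lemma \ref{equiv}, there are barriers $Z_i$ on $(-\infty,S_i]$, with a common $\ep$. Put
\[
q=\max_i\frac{Z_i(S_i)}{v_i}\in(0,1),\qquad R=\max_i\frac{v_i(1+BS_i)}{\ep}.
\]
Let $x$ be a solution starting at $\sigma$.

\emph{Step 1: stability.} Put $m=\max_jN_\sigma(x_j)$, $x^0(t)=x(\min\{t,\sigma\})$ and $w=x-x^0$. By the monotonicity of $g$ and $h$, $N_t(x_j^0)\le m$ for $t\ge\sigma$. Thus $w$ vanishes on $(-\infty,\sigma]$ and solves \eqref{sys} with additional terms $f_i(t)$ satisfying $|f_i|\le Bmc_i$.

Let $M>Bm/\ep$, and suppose that there is a first time $t_1$ at which $|w_i(t_1)|=Mv_i$ for some $i$. Then $N_t(w_j)\le Mv_j$ for all $j$ and $t\in[\sigma,t_1]$, so Lemma \ref{comp} applies to $y=\pm w_i/M$. It gives $|w_i(t_1)|\le qMv_i$, a contradiction. Consequently,
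\begin{equation}\label{stab}
N_t(x_j)\le(1+Bv_j/\ep)\,g(h(\sigma)-\sigma)\,\|x_\sigma\|_g\qquad(t\ge\sigma).
\end{equation}

\emph{Step 2: contraction.} Let $t_0\ge\sigma$ and $M>0$, and suppose that $N_t(x_j)\le Mv_j$ for all $j$ and $t\ge t_0$. We show that
\begin{equation}\label{contr}
|x_i(t)|\le qMv_i\qquad\text{whenever }C_i(t)-C_i(t_0)\ge R.
\end{equation}
Let $\chi(t)=\min\{1,(C_i(t)-C_i(t_0))^+/R\}$ and $y=\pm\chi x_i/M$. Then $y=0$ up to $t_0$, $|y|\le v_i$, and
\[
|\chi'|\le c_i/R,\qquad|\chi(t)-\chi(t-\theta)|\le\Delta_i(t,\theta)/R.
\]
For $t\ge t_0$ and $\theta\le t-h(t)$, we have $|x_i(t-\theta)|\le Mv_i$. Distinguishing the cases $\Delta_i\le S_i$ and $\Delta_i>S_i$, we get
\[
\pm\chi(t)x_i(t-\theta)/M\ge y^*(t,\theta)-v_iS_i/R.
\]
Now multiply the $i$th equation of \eqref{sys} by $\pm\chi(t)/M$. The errors caused by the last inequality and by $\chi'$ total at most $c_iv_i(1+BS_i)/R\le\ep c_i$. So $y$ satisfies \eqref{ineq}, and Lemma \ref{comp} gives \eqref{contr}.

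\emph{Step 3: attractivity.} Let $\Lambda=\max_j\limsup_{t\to\infty}|x_j(t)|/v_j$, which is finite by \eqref{stab}. For fixed $t'$, we have $\sup_{u\le t'}|x(u)|/g(u-t)\to0$ as $t\to\infty$, because $x_{t'}\in C_g^0$ and $g(-\infty)=\infty$. Also $h(t)\to\infty$. Hence, for any $M>\Lambda$, $N_t(x_j)\le Mv_j$ for large $t$. By \eqref{contr}, $\Lambda\le qM$. Letting $M\downarrow\Lambda$ gives $\Lambda=0$.

\emph{Step 4: exponential decay.} Under the additional assumptions, choose $T_1$ and $T_2$ such that, for all $t\ge0$, $s\le0$ and $i$,
\[
C_i(t+T_1)-C_i(t)\ge R,\qquad t-h(t)\le T_2,\qquad g(s)\le q\,g(s-T_2).
\]
Put $V(t)=\sup_{u\ge t}\max_jN_u(x_j)/v_j$ and $t'=t+T_1$. By \eqref{contr}, $|x_i|\le qV(t)v_i$ on $[t',\infty)$. For $u\ge t'+T_2$ and $u'\le t'$,
\[
\frac{|x_i(u')|}{g(u'-u)}\le V(t)v_i\,\frac{g(u'-t')}{g(u'-u)}\le qV(t)v_i.
\]
Therefore $V(t+T_1+T_2)\le qV(t)$. By \eqref{stab}, $V(\sigma)\le K\|x_\sigma\|_g$ with $K$ independent of $\sigma$, and exponential stability follows.
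\end{proof}

To prove the converse, we first construct extremal solutions of a single equation.

\begin{lem}\label{ext}
Let $\cP$ be compact, $v\ge0$, $v_i>0$ and $\Gamma_i(v)\ge v_i$. There are periodic Borel functions $\mathbf p:\R\to\cP$, $\xi:\R\to\{-1,1\}$ and $\ell:\R\to\R^+$, with $\ell$ bounded and $\ell(t)\le t$ for $t\ge0$, such that the equation
\begin{equation}\label{zeq}
z'(t)=\beta(t)z(t)-\int z\big(t-\min\{\theta,\ell(t)\}\big)\,\nu(t,d\theta)+\xi(t)\,\alpha(t)\cdot v
\end{equation}
has a periodic solution with $\max z=v_i$. Here $(\beta,\nu,\alpha)$ is the $i$th row of $\mathbf p$. The same is true if the term $\alpha\cdot v$ is deleted from both $G_p$ and \eqref{zeq}, and in that case $z$ changes sign.
\end{lem}

\begin{proof}
Suppose first that $Y$ reaches $v_i$, and let $T$ be the first time it does. The function $(t,\mathbf p)\mapsto G_{p_i}(Y_t,v)$ is continuous on $[0,T]\times\cP$, and $\cP$ is a compact metric space. By the measurable maximum theorem \cite[Theorem 18.19]{AB}, it has a maximizer $\mathbf p(t)$ which is Borel in $t$. For $k\in\mathbb Z$ and $0\le s<T$, set
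\[
z(kT+s)=(-1)^kY(s),\quad\xi(kT+s)=(-1)^k,\quad\ell(kT+s)=s,\quad\mathbf p(kT+s)=\mathbf p(s).
\]
Then $z$ is continuous and $z(kT+s-\min\{\theta,s\})=(-1)^kY(s-\theta)$, so \eqref{zeq} holds a.e.

If $Y$ never reaches $v_i$, then $T^*=\infty$ and $Y$ increases to $v_i$. By Dini's theorem, $\int(v_i-Y(t-\theta))\,\nu(d\theta)\to0$ uniformly on $\cP_i$. Hence $Y'(t)\to\max_{\cP_i}(\alpha\cdot v-d(p)v_i)$, and this limit must be zero. Take a constant maximizer $\mathbf p$, together with $z\equiv v_i$, $\xi\equiv1$ and $\ell\equiv0$. This second case cannot occur when $\alpha\cdot v$ is deleted, because $d(p)\ge d_0$.
\end{proof}

Given signs $s_{ij}\in\{-1,1\}$, consider the systems
\begin{equation}\label{spec}
x_i'(t)=\beta_i(t)x_i(t)-\int x_i\big(t-\min\{\theta,\ell(t)\}\big)\,\nu_i(t,d\theta)+\sum_js_{ij}\alpha_{ij}(t)x_j(h_{ij}(t)).
\end{equation}
Here $t\mapsto(\beta_i,\nu_i,\alpha_i)_{i=1}^n\in\cP$, $\ell(t)\ge0$ and $h_{ij}(t)\le t$ are Borel, and $t-\ell(t)$ and $h_{ij}(t)$ are bounded below and tend to $\infty$. These systems satisfy (A1) and (A2) with $c_i\equiv1$.

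\begin{thm}\label{nec}
Let $\cP$ be a compact parameter set. Fix any weight $g$ and any signs $s_{ij}$. The following are equivalent:
\begin{itemize}
\item[(a)] condition (S) holds;
\item[(b)] every system \eqref{sys} satisfying (A1) and (A2) is asymptotically stable;
\item[(c)] all solutions of all systems \eqref{spec} tend to zero.
\end{itemize}
If $\cP=\cP_1\times\dots\times\cP_n$ and (S) fails, then some system satisfying (A1) and (A2), with $c_i\equiv1$ and with all delays bounded, has a nonzero solution whose components are periodic.
\end{thm}

\begin{proof}
Theorem \ref{suf} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Assume that (S) fails. We show that (c) fails.

\emph{Step 1: choice of weights.} Let $\Sigma=\{v\ge0:\sum v_i=1\}$. Suppose that the open sets $U_i$ of Lemma \ref{equiv} cover $\Sigma$. Then $\Sigma$ is covered by closed sets $K_i\subset U_i\cap\Sigma$. Since $v_i>0$ on $K_i$, each face of $\Sigma$ is covered by those $K_i$ which correspond to its vertices. By the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}, closed sets with this property have a common point. That point satisfies (S), a contradiction. Hence there is $v\in\Sigma$ with
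\[
\Gamma_i(v)\ge v_i\qquad\text{for all }i\in J:=\{j:v_j>0\}.
\]
For $i\in J$, let $\mathbf p^i,\xi^i,\ell^i,z^i$ be given by Lemma \ref{ext}.

\emph{Step 2: the uncoupled equations.} Let $\cP^0$ be obtained from $\cP$ by replacing every $\alpha$ with $0$. Suppose that (S) fails for $\cP^0$. Then the last part of Lemma \ref{ext} applies to the vector $(1,\dots,1)$ and some index $i$, and gives $\mathbf p$, $\ell$ and a sign-changing periodic $z$. Put $x_i=z$ and $x_k=0$ for $k\ne i$, and let every $h_{kj}(t)$ be the last zero of $z$ not exceeding $t$. All coupling terms vanish, so $x$ solves \eqref{spec}, and (c) fails.

We may therefore assume that (S) holds for $\cP^0$. By Theorem \ref{suf}, all solutions of the homogeneous equations associated with \eqref{zeq} then tend to zero.

\emph{Step 3: exciting the components in turn.} Fix $1=\lambda_0>\lambda_1>\dots>1/2$. We construct a system \eqref{spec}, a solution $x$, and times $t_m\to\infty$ such that
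\begin{equation}\label{sweep}
x_j([t_{m-1},t_m])\supset[-\lambda_mv_j,\lambda_mv_j]\qquad(1\le j\le n,\ m\ge0),
\end{equation}
and $x_j\equiv0$ for $j\notin J$. Start with $t_{-1}=-\pi$, $t_0=0$ and $x(t)=v\cos t$ for $t\le0$.

Suppose that the construction is complete up to $t_m$. Until $t_{m+1}$, we choose all $h_{kj}(t)$ in $[t_{m-1},t_m]$. By \eqref{sweep}, we can then make the coupling term of the $k$th equation equal to any of $0$ and $\pm\lambda_m\alpha_k(t)\cdot v$, whatever the signs $s_{kj}$.

For each $i\in J$ and each sign $\pm$ in succession, proceed as follows from the current time $t'$. Use $\mathbf p^i(t-t')$ and $\ell^i(t-t')$ in \eqref{spec}. Make the coupling term equal to $\pm\lambda_m\xi^i(t-t')\alpha_i(t)\cdot v$ in the $i$th equation and to $0$ in the others; piecewise constant $h_{kj}$ suffice. The function $x_i(t)\mp\lambda_mz^i(t-t')$ solves the homogeneous equation, so by Step 2 it would tend to zero if these choices were kept forever. Thus there is a time $t\ge t'+1$ with $\pm x_i(t)>\lambda_{m+1}v_i$. At this time, pass to the next index or sign.

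Let $t_{m+1}$ be the end of the last of these $2|J|$ stages. For $j\notin J$, the coupling term is always zero, so $x_j$ remains zero. By the intermediate value theorem, \eqref{sweep} holds for $m+1$. On $[t_m,t_{m+1})$, all delayed arguments are at least $t_{m-1}$. We have therefore obtained a system \eqref{spec} with a solution which does not tend to zero.

\emph{Step 4: product sets.} If $\cP$ is a product, the rows can be chosen independently. Put $x_i=z^i$ for $i\in J$ and $x_i=0$ otherwise. Let $h_j(t)$ be the last time not exceeding $t$ at which $x_j=v_j$; then $t-h_j(t)$ is bounded. For $i\in J$, take the equation \eqref{zeq} of $z^i$ and write its last term as $\xi^i(t)\sum_j\alpha_{ij}(t)x_j(h_j(t))$. For $i\notin J$, take $x_i'=-d(p)x_i$ with any $p\in\cP_i$. This system has the stated properties.
\end{proof}

\begin{rmk}
The necessity in Theorem \ref{nec} refers to the whole class determined by $\cP$, with measurable coefficients and delays. A particular member may be stable when (S) fails. Moreover, the sizes of the delays in the $L_{ij}$ are not prescribed, and delayed \emph{positive} diagonal feedback is counted in $L_{ii}$. We do not obtain an exact criterion which exploits bounds on these delays.
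\end{rmk}

\section{Explicit diagonal dominance conditions}

We first compute $\Gamma_i$ when the diagonal kernel is fixed. Given $(\beta,\nu)$ with $d=\nu(\R^+)-\beta>0$, let $X$ solve
\[
X'(t)=\beta X(t)-\int X(t-\theta)\,\nu(d\theta)\quad(t\ge0),\qquad X(t)=1\quad(t\le0).
\]
Let $T^*\le\infty$ be the first zero of $X'$ in $\R^+$. Define the \emph{overshoot} $\omega$ and the factor $\kappa$ by
\begin{equation}\label{kappa}
\omega=-\inf_{[0,T^*)}X,\qquad\kappa=\frac{1-\omega}{1+\omega}\quad(\kappa=-1\text{ if }\omega=\infty).
\end{equation}
On $[0,T^*)$ we have $X'\le-dX$, which implies $\omega\ge0$. Recall that a matrix $N$ with nonpositive off-diagonal entries is a nonsingular M-matrix if and only if $Nv>0$ for some $v>0$ \cite{BP}.

\begin{thm}\label{mat}
Let $\cP_i=\{(\beta_i,\nu_i)\}\times\mathcal A_i$, and let $d_i,\kappa_i$ correspond to $(\beta_i,\nu_i)$. Then (S) holds if and only if, for some $v>0$,
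\[
\sup_{\alpha\in\mathcal A_i}\alpha\cdot v<\kappa_id_iv_i\qquad(i=1,\dots,n).
\]
If each $\mathcal A_i$ consists of one vector $(\alpha_{i1},\dots,\alpha_{in})$, this means that $\diag(\kappa_id_i)-[\alpha_{ij}]$ is a nonsingular M-matrix.
\end{thm}

\begin{proof}
Put $u=d_i^{-1}\sup_{\mathcal A_i}\alpha\cdot v$. The solution of \eqref{test} is $Y=u-(v_i+u)X$. Hence $\Gamma_i(v)=u+(v_i+u)\omega_i$, which is less than $v_i$ exactly when $u<\kappa_iv_i$.
\end{proof}

Write $\omega(\rho)$ and $\kappa(\rho)$ for the quantities \eqref{kappa} of the equation $X'(t)=-X(t-\rho)$.

\begin{lem}\label{omega}
We have $\omega(\rho)=0$ for $0\le\rho\le1/e$, $0<\omega(\rho)<\rho^2/2$ for $1/e<\rho<1$, and $\omega(\rho)=\rho-1/2$ for $\rho\ge1$. For $2-\sqrt2\le\rho\le1$,
\begin{equation}\label{form}
\omega(\rho)=\rho-\frac12+\frac{u^3}6-\frac{u^4}8,\qquad u=1-\sqrt{2\rho-1}.
\end{equation}
In particular, $\kappa(\rho)>0$ if and only if $\rho<3/2$.
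\end{lem}

\begin{proof}
As long as $X>0$, the function $w=-X'/X$ satisfies $w(t)=\exp\int_{(t-\rho)^+}^tw$. If $\rho\le1/e$, there can be no first time at which $w=e$. So $X$ stays positive and $\omega=0$.

For $\rho>1/e$, all solutions of the equation oscillate \cite{My}. Let $\zeta$ be the first zero of $X$. Then $T^*=\zeta+\rho$ and $\omega=\int_{\zeta-\rho}^\zeta X>0$. If $\rho\ge1$, then $X=1-t$ on $[0,1]$, which gives $\omega=\rho-1/2$. If $\rho<1$, then $\zeta>\rho$, and $|X'|\le1$ on $[0,\zeta]$, with strict inequality after $\rho$. Thus $X(\zeta-s)<s$ for $0<s\le\rho$, and $\omega<\rho^2/2$.

Finally, $X(t)=1-t+\frac12((t-\rho)^+)^2$ on $[0,2\rho]$. For $2-\sqrt2\le\rho\le1$, we have $0\le u\le\rho$ and $\zeta=\rho+u=1+u^2/2$. Hence $\omega=\rho-(\zeta^2-u^2)/2+u^3/6$, which is \eqref{form}.
\end{proof}

\begin{cor}\label{one}
(i) Consider, under (A1), the system
\[
x_i'(t)=-d_i(t)x_i(t-\tau_i(t))+\sum_jL_{ij}(t)x_{j,t},
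\]
where $d_i\ge0$ and $\int_0^\infty d_i=\infty$. Suppose that there are $\rho_i<3/2$, $v>0$ and $q\in(0,1)$ such that, for large $t$ and all $i$,
\[
\int_{t-\tau_i(t)}^td_i\le\rho_i,\qquad\sum_ja_{ij}(t)v_j\le q\,\kappa(\rho_i)\,d_i(t)v_i.
\]
Then the system is asymptotically stable.

(ii) Let $d_i>0$, $r_i\ge0$ and $b_{ij}\in\R$ be constants. The system
\[
x_i'(t)=-d_ix_i(t-\tau_i(t))+\sum_jb_{ij}x_j(h_{ij}(t))
\]
is asymptotically stable for all measurable $\tau_i(t)\in[0,r_i]$ and all measurable, locally bounded $h_{ij}(t)\le t$ tending to $\infty$ if and only if
\[
\diag\big(d_i\,\kappa(d_ir_i)\big)-\big[\,|b_{ij}|\,\big]
\]
is a nonsingular M-matrix.
\end{cor}

\begin{proof}
Let $\delta_\rho$ denote the unit mass at $\rho$. For (i), take $c_i=d_i$ and let $\cP$ be the product of the sets $\{(0,\delta_{\rho_i})\}\times\{\alpha\ge0:\alpha\cdot v\le q\kappa(\rho_i)v_i\}$. Apply Theorems \ref{mat} and \ref{suf}.

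For (ii), let $\cP$ be the single point with rows $(0,d_i\delta_{r_i},(|b_{ij}|)_j)$, and choose signs with $b_{ij}=s_{ij}|b_{ij}|$. Rescaling time shows that $\kappa_i=\kappa(d_ir_i)$. The systems in (ii) satisfy (A1) and (A2) and include all systems \eqref{spec}. Apply Theorems \ref{mat} and \ref{nec}.
\end{proof}

\begin{rmk}
By Lemma \ref{omega}, $\kappa(\rho)$ is strictly larger than the factor \eqref{stz} of \cite{STZ04} for $0<\rho<1$. The two agree for $1\le\rho<3/2$. Part (ii) shows that $\kappa(\rho)$ cannot be increased for any $\rho$.
\end{rmk}

In \cite{F}, the delays and the couplings are allowed to compensate for each other as time varies. Conditions of that kind correspond to sets $\cP_i$ in which $\nu$ and $\alpha$ vary together. The next result uses a simple barrier; it is not claimed to be optimal, but it suffices for the comparison with \cite{F}.

\begin{thm}\label{mean}
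Assume (A1) and $b_i\equiv0$. Put $d_i(t)=\mu_i(t,\R^+)$ and
\[
m_i(t)=\int\Big(\int_{(t-\theta)^+}^td_i(u)\,du\Big)\mu_i(t,d\theta).
\]
Suppose that $\int_0^\infty d_i=\infty$ and that, for some $v>0$ and $q\in(0,1)$,
\begin{equation}\label{meanc}
m_i(t)v_i+\sum_ja_{ij}(t)v_j\le q\,d_i(t)v_i\qquad\text{for a.e.\ }t\text{ and all }i.
\end{equation}
Then the conclusions of Theorem \ref{suf} hold, with $c_i=d_i$.
\end{thm}

\begin{proof}
Let $\cP_i$ consist of the rows $(0,\nu,\alpha)$ with $\nu(\R^+)=1$ and $v_i\int\theta\,\nu(d\theta)+\alpha\cdot v\le qv_i$. Then (A2) holds for $\cP=\prod_i\cP_i$. Indeed, when $d_i(t)>0$, take $\alpha_j=a_{ij}(t)/d_i(t)$ and let $\nu$ be the image of $\mu_i(t,\cdot)/d_i(t)$ under $\Delta_i(t,\cdot)$. When $d_i(t)=0$, any row will do.

Fix $S\in(1+q,2)$. Put $Z(s)=v_i\big(1-\frac12(2-s)^2\big)$ on $[0,S]$ and $Z=-v_i$ on $(-\infty,0]$. Then $Z(s)\ge v_i(s-1)$ for all $s\le S$, so for $0\le s\le S$,
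\[
G_p(Z_s,v)\le v_i(1-s)+v_i\int\theta\,\nu(d\theta)+\alpha\cdot v\le v_i(1+q-s).
\]
Since $Z'(s)=v_i(2-s)$ and $S>1+q$, $Z$ is a barrier. By Lemma \ref{equiv}, (S) holds.
\end{proof}

\begin{rmk}
In \cite[Theorem 4.1]{F}, the feedback is $-\sum_kd_{ii}^k(t)\ell_i^k(t)x_{i,t}$, where $\ell_i^k(t)$ is an average over $[-\tau_{ii}^k(t),0]\subset[-r,0]$. Let $d_i^\pm=\sum_k(d_{ii}^k)^\pm$ and $\bar d_i=d_i^+-d_i^-$. Each of the two alternative hypotheses (i), (ii) of that theorem implies that $\liminf\bar d_i>0$ and that, for some $v>0$, some $q_0<1$ and large $t$,
\[
c_i^\tau(t)v_i+\sum_j\|L_{ij}(t)\|v_j\le q_0\,\bar d_i(t)v_i,
\]
where
\[
c_i^\tau(t)=\sum_k|d_{ii}^k(t)|\int_{t-\tau_{ii}^k(t)}^t\Big(\sum_l|d_{ii}^l(u)|\,g(-\tau_{ii}^l(u))+\sum_j\|L_{ij}(u)\|\Big)du.
\]
Put the positive parts of the $d_{ii}^k$ into $\mu_i$ and the negative parts into $L_{ii}$, and take $h(t)=t-r$. Then $d_i=d_i^+$, $m_i\le c_i^\tau$, and $a_{ii}$ increases by $d_i^-$. If $d_i^+\le K\bar d_i$, then \eqref{meanc} holds for large $t$, with $q=1-(1-q_0)/K$. Such a $K$ always exists under hypothesis (i), and also whenever the $d_{ii}^k$ are nonnegative. The only case of that theorem which we do not cover is (ii) with $d_i^+/\bar d_i$ unbounded.

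In all other cases, Theorem \ref{mean} gives asymptotic stability for every $g$, and exponential stability for every $g$ satisfying \eqref{uf}. The exponential moment hypothesis (H3) of \cite{F} is not needed, and both $g$ and the couplings disappear from the delay penalty.

If (H3) does hold, then by \cite[Lemma 3.3]{F}, for each $\eta>0$ there is $\gamma>0$ such that the norm of $L_{ij}(t)$ for the weight $e^{-\gamma s}g(s)$ is at most $(1+\eta)\|L_{ij}(t)\|$. This weight satisfies \eqref{uf}, so we also recover the exponential decay of $|x(t)|$ for arbitrary $g$. Finally, Theorem \ref{mean} contains \cite[Theorem 4.2]{F}, and replaces the conditions on the auxiliary function $e(t)$ there by $\int^\infty d_i=\infty$.
\end{rmk}

\section{Examples}

In the examples below, $a\ge0$ is a constant and all delays satisfy (A1).

\begin{exmp}
Consider the planar system
\[
x_1'(t)=-x_1(t-\tau_1(t))+a\,x_2(h_1(t)),\qquad x_2'(t)=-x_2(t-\tau_2(t))-a\,x_1(h_2(t)),
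\]
with $0\le\tau_i(t)\le5/8$. For bounded delays, \cite[Theorem 4.1]{F} gives stability when $a<3/13\approx0.231$. The criterion of \cite{STZ04} gives $a<103/153\approx0.673$. Formula \eqref{form}, with $u=1/2$, yields $\omega(5/8)=53/384$. By Corollary \ref{one}(ii), the system is asymptotically stable for all admissible delays if and only if
\[
a<\frac{331}{437}\approx0.757.
\]
\end{exmp}

\begin{exmp}
Let $\rho\ge\pi^2/4$, and consider the equations with distributed feedback
\[
x'(t)=-\frac1\rho\int_0^\rho x(t-\tau(t,\theta))\,d\theta+L(t)x_t,\qquad0\le\tau(t,\theta)\le\theta,\quad|L(t)x_t|\le aN_t(x).
\]
Here $\beta=0$ and $\nu$ is the uniform distribution on $[0,\rho]$. On this interval $X''=(1-X)/\rho$, so $X(t)=1-\sqrt\rho\,\sin(t/\sqrt\rho)$. Hence $T^*=\pi\sqrt\rho/2\le\rho$ and $\omega=\sqrt\rho-1$. By Theorems \ref{mat} and \ref{nec}, all these equations are asymptotically stable if and only if
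\[
a<\frac2{\sqrt\rho}-1.
\]
The largest delay may thus be arbitrarily close to $4$, whereas the conditions of \cite{F} require it to be less than $1$.

For example, take $L(t)\psi=k\int_{-\infty}^0e^s(1-s)^{-2}\psi(s)\,ds$ and $g(s)=e^{-s}$, so that $\|L(t)\|=|k|$. Hypothesis (H3) of \cite{F} fails in this space. Nevertheless, Theorem \ref{suf} gives exponential stability for $|k|<2/\sqrt\rho-1$.
\end{exmp}

\begin{exmp}
In this example the test equation is nonlinear. Let $\rho\ge1$, and consider
\[
x'(t)=-k(t)x(t)-x(t-\tau(t))+L(t)x_t,\qquad0\le k(t)\le1,\quad0\le\tau(t)\le\rho,
\]
with $|L(t)x_t|\le aN_t(x)$. Then $\cP=[-1,0]\times\{\delta_\rho\}\times\{a\}$, and for $v=1$ problem \eqref{test} becomes
\[
Y'(t)=\max\{-Y(t),0\}-Y(t-\rho)+a.
\]
Put $t_0=\log\frac{2+a}{1+a}$ and $t_1=t_0+\frac a{1+a}\le1$. We find $Y=1+a-(2+a)e^{-t}$ on $[0,t_0]$ and $Y=(1+a)(t-t_0)$ on $[t_0,\rho]$. Since $Y(t_1)=a$, we have $T^*=\rho+t_1$, and
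\[
\Gamma_1(1)=Y(\rho)+\int_0^{t_1}(a-Y)=1+(1+a)\rho-(2+a)t_0+\frac{a^2}{2(1+a)}.
\]
By Theorem \ref{nec}, all these equations are asymptotically stable if and only if
\[
(1+a)\rho+\frac{a^2}{2(1+a)}<(2+a)\log\frac{2+a}{1+a}.
\]
For $a=0$, this reads $\rho<\log4\approx1.386$. So a nonnegative but time-dependent instantaneous damping lowers the threshold $3/2$.
\end{exmp}

\end{document}
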